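\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\rcf}{{\mathrm{rcf}}}

\subjclass[2020]{Primary 11G20; Secondary 14H25.}

\begin{document}

\title{A short proof of the maximality of the Skabelund curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skabelund showed that certain cyclic covers of the Suzuki and Ree curves attain the Hasse-Weil bound by embedding them in Hermitian varieties.
We give a short proof which works directly with the defining equations.
Taking traces shows that the relevant points split completely, and the Hurwitz formula then gives maximality.
The argument also applies to the Giulietti-Korchm\'aros curve, and it leads to a short proof that all three covers are ray class fields.
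\end{abstract}

\maketitle

\section{Introduction}

Curves in this paper are smooth, projective and geometrically irreducible.
By the Hasse-Weil bound, a curve $Y$ of genus $g_Y$ over $\FF_{\ell^2}$ satisfies
\[
  \#Y(\FF_{\ell^2}) \leq \ell^2+1+2g_Y\ell ,
\]
and $Y$ is \emph{maximal} over $\FF_{\ell^2}$ when equality holds.
The classical examples are the Deligne-Lusztig curves over $\FF_q$: the Hermitian curve $H$, the Suzuki curve $S$ and the Ree curve $R$.
They are maximal over $\FF_{q^d}$ for $d=3$, $4$ and $6$, respectively.

Giulietti and Korchm\'aros \cite{GK} found a cover $\widetilde H\to H$, given by an equation $t^m=x^q-x$, which is still maximal over $\FF_{q^3}$.
Skabelund \cite{Sk} constructed covers $\widetilde S\to S$ and $\widetilde R\to R$ of the same shape.
His main result \cite[Theorems 3.1 and 4.1]{Sk} is that $\widetilde S$ is maximal over $\FF_{q^4}$ and that $\widetilde R$ is maximal over $\FF_{q^6}$.

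His proof rests on the theorem of Korchm\'aros and Torres \cite{KT} which characterizes maximal curves by their embeddings in Hermitian varieties.
He maps $\widetilde S$ to $\PP^4$ and $\widetilde R$ to $\PP^7$, lifts automorphisms of $S$ and $R$ to prove that the images are smooth, and verifies a Hermitian equation for each image.
The Ree case requires the auxiliary functions of Pedersen \cite{Ped} and relations among them found by Eid and Duursma \cite{DE}.
Later work on these curves, such as \cite{GMQZ} and \cite{Taf}, quotes the result, and we know of no other proof.

We count the points instead.
It is enough to show that $x^q-x$ takes $m$th power values at the $\FF_{q^d}$-rational affine points of the base curve.
The defining equations say that two or three expressions in $x$ have trace zero at such a point, and this is all that is needed.
For $S$ the conclusion follows by evaluating one quadratic polynomial at the four conjugates of $x$.
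For $R$ it follows by summing the upper triangle of one $6\times 6$ matrix in two ways.
No projective embeddings, automorphism groups or auxiliary functions occur.
Besides the general theory of curves over finite fields, we quote only the genus of each base curve and the total ramification of its point at infinity.

The equivalence of maximality with complete splitting is in \cite[Lemma 5.1]{Sk}, where the splitting in $\widetilde S$ and $\widetilde R$ is deduced from their maximality.
Point counts have been used to prove maximality for $\widetilde H$ and its generalizations, for instance in \cite{GGS} and \cite{MW}.
The trace conditions themselves are standard; Tafazolian \cite[Lemma 2.1]{Taf} uses them to exclude points of small degree on $S$ and $R$.
Our contribution is the direct passage from these conditions to the splitting.

Section \ref{sec DL} recalls the three curves, reduces the problem to splitting, and records the trace relations.
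Sections \ref{sec S} and \ref{sec R} prove the maximality of $\widetilde S$ and $\widetilde R$.
Section \ref{sec RCF}, which is not needed for these theorems, treats the ray class field covers $X_\rcf\to X$ of \cite{Sk}.
There we recover their maximality \cite[Theorem 5.2]{Sk} and the equality $X_\rcf=\widetilde X$, which is due to Skabelund for $H$ and to Tafazolian \cite{Taf} for $S$ and $R$.

\section{The Deligne-Lusztig Curves}\label{sec DL}

\subsection{Equations and Rational Points}

Let $p$ be a prime and let $q_0=p^s$ with $s\geq 1$.
Write $f=x^q-x$.
Throughout, $X$ is one of the following curves over $\FF_q$:
\begin{align*}
 H&: & q&=q_0^2,  & &y^{q_0}+y=x^{q_0+1};\\
 S&: & q&=2q_0^2,\ p=2, & &y^q-y=x^{q_0}f;\\
 R&: & q&=3q_0^2,\ p=3, & &y^q-y=x^{q_0}f,\quad z^q-z=x^{2q_0}f .
\end{align*}
The equation of $H$ also implies $y^q-y=x^{q_0}f$.
In each case $x$ has a single pole $\infty$, which is totally ramified over the $x$-line, and the genera are
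\[
 g_H=\tfrac12q_0(q_0-1),\qquad g_S=q_0(q-1),\qquad g_R=\tfrac32q_0(q-1)(q+q_0+1);
\]
see \cite{HS}, \cite{Ped} and \cite[Chapter 12]{HKT}.
We put
\[
 r=q/q_0,\qquad m=q-r+1,\qquad \ell=q^{d/2},\qquad N=\ell+1=mn,
\]
with the following values.
\[
\begin{array}{c|cccc}
 X & d & \ell & r & n\\ \hline
 H & 3 & q_0^3 & q_0 & q_0+1\\
 S & 4 & q^2 & 2q_0 & q+r+1\\
 R & 6 & q^3 & 3q_0 & (q+1)(q+r+1)
\end{array}
\]
Note that $r$ is a power of $p$, and that $r^2=pq$ for $S$ and $R$.

The affine models are \'etale of degree $\ell/q$ over the affine $x$-line, and an affine point is $\FF_q$-rational exactly when $f$ vanishes there.
Hence $\#X(\FF_q)=N$.
The function $f$ has simple zeros at the $\ell$ affine rational points, a pole of order $\ell$ at $\infty$, and no other zeros or poles.
Let
\[
  \Sigma=X(\FF_{q^d})\setminus X(\FF_q).
\]

The next proposition is classical.
To show that it conceals no difficulty, we include its proof by the positivity method of Ihara \cite{Ihara} and Serre \cite{Serre}.

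\begin{proposition}\label{base}
The curve $X$ is maximal over $\FF_{q^d}$, and every point of $\Sigma$ has degree $d$ over $\FF_q$.
\end{proposition}

\begin{proof}
Let $\alpha_j,\bar\alpha_j$, for $1\leq j\leq g=g_X$, be the Frobenius eigenvalues of $X/\FF_q$, so that $|\alpha_j|=\sqrt q$.
Put $u_j=\alpha_j+\bar\alpha_j$ and
\[
 \tau_k=\sum_j(\alpha_j^k+\bar\alpha_j^k)=q^k+1-\#X(\FF_{q^k})\leq q^k-\ell .
\]
For $H$, $S$ and $R$, respectively, we have
\begin{align*}
 \textstyle\sum_j (u_j+2q_0)&=\tau_1+2q_0g,\\
 \textstyle\sum_j (u_j+r)^2&=\tau_2+2r\tau_1+4qg,\\
 \textstyle\sum_j u_j^2(u_j+r)^2&=\tau_4+2r\tau_3+7q\tau_2+6qr\tau_1+12q^2g .
\end{align*}
The summands on the left are nonnegative, and the right side becomes $0$ when each $\tau_k$ is replaced by its upper bound $q^k-\ell$.
So every summand vanishes.
Thus $\alpha_j/\sqrt q$ is $-1$ for $H$, is $e^{\pm3\pi i/4}$ for $S$, and is $\pm i$ or $e^{\pm5\pi i/6}$ for $R$.
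In all cases $\alpha_j^d=-\ell$, which is maximality.
Moreover each $\tau_k$ which occurs equals its upper bound, so $X(\FF_{q^k})=X(\FF_q)$ for every proper divisor $k$ of $d$.
\end{proof}

The Hasse-Weil bound for genus $g$ over $\FF_{q^d}=\FF_{\ell^2}$ can be written as $N+\ell(2g-2+N)$.
The maximality of $X$ therefore says that
\begin{equation}\label{Sigma}
 \#\Sigma=\ell(2g_X-2+N).
\end{equation}

\subsection{The Cyclic Covers}

Let $\widetilde X\to X$ be the cover defined by $t^m=f$.
As $m$ is prime to $\ell$, the divisor of $f$ shows that this cover has degree $m$, is totally and tamely ramified at the $N$ points of $X(\FF_q)$, and is unramified elsewhere.
The Hurwitz formula reads
\begin{equation}\label{Hurwitz}
 2g_{\widetilde X}-2+N=m(2g_X-2+N).
\end{equation}

\begin{lemma}\label{count}
Suppose that $f(P)^{n\ell}=f(P)^n$ for every $P\in\Sigma$.
Then over $\FF_{q^d}$ every point of $\Sigma$ splits completely in $\widetilde X$, and $\widetilde X$ is maximal.
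\end{lemma}

\begin{proof}
For $P\in\Sigma$ we have $f(P)\neq0$, so $f(P)^{(\ell^2-1)/m}=f(P)^{n(\ell-1)}=1$.
Hence $t^m=f(P)$ has $m$ distinct solutions in $\FF_{\ell^2}$.
Each point of $X(\FF_q)$ has one point above it, which is rational.
By \eqref{Sigma} and \eqref{Hurwitz},
\[
 \#\widetilde X(\FF_{\ell^2})=N+m\,\#\Sigma=N+\ell(2g_{\widetilde X}-2+N). \qedhere
\]
\end{proof}

\subsection{Trace Relations}

Fix $P\in\Sigma$.
For $i\in\ZZ/d\ZZ$ put
\[
 x_i=x(P)^{q^i},\qquad f_i=x_{i+1}-x_i=f(P)^{q^i},\qquad c_i=f_{i-1}^r=x_i^r-x_{i-1}^r .
\]
This notation remains in force through section \ref{sec R}.
For $v\in\FF_{q^d}$, the trace of $v^q-v$ to $\FF_q$ is zero.
Taking for $v$ the coordinates of $P$, we get
\begin{equation}\label{trace}
 \sum_i x_i^{jq_0}f_i=0\qquad\text{for $j=0,1$, and also for $j=2$ if $X=R$.}
\end{equation}

\begin{lemma}\label{moments}
If $h\in\FF_{q^d}[T]$ has degree at most $d/2$, then $\sum_i c_ih(x_i)=0$.
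\end{lemma}

\begin{proof}
Since $q_0r=q$, the $r$th power of \eqref{trace} is $\sum_i x_{i+1}^jc_{i+1}=0$.
This covers every monomial except $T^p$ for $S$ and $R$, where $d/2=p$.
For that one, take the $p$th power of \eqref{trace} with $j=1$ and shift the index:
\[
 0=\sum_i x_i^r(x_{i+1}^p-x_i^p)=\sum_i(x_{i-1}^r-x_i^r)x_i^p=-\sum_i c_ix_i^p. \qedhere
\]
\end{proof}

The Hermitian case shows how the two lemmas are used.

\begin{proposition}[Giulietti-Korchm\'aros \cite{GK}]\label{Hmax}
The curve $\widetilde H$ is maximal over $\FF_{q^3}$.
\end{proposition}

\begin{proof}
Lemma \ref{moments} with $h=T-x_0$ gives $c_1f_0=c_2f_2$.
This says that $f_0^{q_0+1}=f_0^{q_0^3+q_0^4}$, that is, $f_0^n=f_0^{n\ell}$.
Apply Lemma \ref{count}.
\end{proof}

\section{The Curve $\widetilde S$}\label{sec S}

Let $q=2q_0^2=2^{2s+1}$ with $s\geq1$.
The curve $\widetilde S$ is the smooth projective model of
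\[
 y^q+y=x^{q_0}(x^q+x),\qquad t^{q-2q_0+1}=x^q+x .
\]
By \eqref{Hurwitz}, its genus is $\frac12(q^3-2q^2+q)$.

\begin{theorem}[{Skabelund \cite[Theorem 3.1]{Sk}}]\label{Smax}
Over $\FF_{q^4}$, the curve $\widetilde S$ is maximal.
\end{theorem}

\begin{proof}
Let $P\in\Sigma$, and apply Lemma \ref{moments} to $h=(T-x_0)(T-x_2)$.
Only the terms $i=1$ and $i=3$ remain, and in characteristic $2$ they give
\[
 c_1f_0f_1=c_3f_2f_3 .
\]
The left side is $f_0^{r+1+q}=f_0^n$, and the right side is $f_2^n=f_0^{n\ell}$.
Apply Lemma \ref{count}.
\end{proof}

\section{The Curve $\widetilde R$}\label{sec R}

Let $q=3q_0^2=3^{2s+1}$ with $s\geq1$.
The curve $\widetilde R$ is the smooth projective model of
\[
 y^q-y=x^{q_0}(x^q-x),\qquad z^q-z=x^{2q_0}(x^q-x),\qquad t^{q-3q_0+1}=x^q-x .
\]
By \eqref{Hurwitz}, its genus is $\frac12(q^4-2q^3+q)$.

\begin{theorem}[{Skabelund \cite[Theorem 4.1]{Sk}}]\label{Rmax}
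Over $\FF_{q^6}$, the curve $\widetilde R$ is maximal.
\end{theorem}

We need one more consequence of \eqref{trace}.
Fix $P\in\Sigma$, and let indices run over $0,\ldots,5$.

\begin{lemma}\label{cubes}
We have $\sum_{i<j}c_ic_j(x_j-x_i)^3=0$.
\end{lemma}

\begin{proof}
In characteristic $3$ we have $(x_j-x_i)^3=\sum_{i\leq k<j}f_k^3$.
The sums $\sum_{i\leq k}c_i$ and $\sum_{j>k}c_j$ telescope to $x_k^r-x_5^r$ and $x_5^r-x_k^r$.
As $r=3q_0$, it follows that
\[
 \sum_{i<j}c_ic_j(x_j-x_i)^3
 =-\sum_k f_k^3(x_k^r-x_5^r)^2
 =-\Bigl(\sum_k f_k(x_k^{q_0}-x_5^{q_0})^2\Bigr)^3 .
\]
On expanding the square, the last sum vanishes by \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rmax}]
Consider the $6\times6$ matrix with entries
\[
 a_{ij}=c_ic_j(x_i-x_0)(x_j-x_3)(x_j-x_i)^2 .
\]
Its diagonal, its row $0$ and its column $3$ are zero.
Column $j$ has sum zero, by Lemma \ref{moments} applied to $h=(T-x_0)(x_j-T)^2$.

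Let $A$ be the sum of the entries above the diagonal, and $B$ the sum of those below it.
The column sums give $A+B=0$.
Since
\[
 a_{ij}-a_{ji}=(x_3-x_0)\,c_ic_j(x_j-x_i)^3,
\]
Lemma \ref{cubes} gives $A-B=0$.
Hence $A=0$.

Now compute $A$ one column at a time.
Columns $0$, $1$ and $3$ contribute nothing, and column $2$ contributes $a_{12}$.
Because the column sums vanish, column $4$ contributes $-a_{54}$ and column $5$ contributes nothing.
Therefore $a_{12}=a_{54}$, which is to say
\[
 c_1c_2\,f_0f_1^2f_2=c_4c_5\,f_3f_4^2f_5 .
\]
The left side is $f_0^{r+rq+1+2q+q^2}=f_0^n$, and the right side is $f_3^n=f_0^{n\ell}$.
Apply Lemma \ref{count}.
\end{proof}

\section{Ray Class Fields}\label{sec RCF}

Let $X$ again be any of $H$, $S$ and $R$, and put $K=\FF_{q^d}(X)$ and $\widetilde K=\FF_{q^d}(\widetilde X)$.
Call a finite extension of $K$, inside a fixed separable closure, \emph{admissible} if it is tame, is unramified outside $X(\FF_q)$, and is completely split at every point of $\Sigma$.
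Admissibility passes to composites and Galois closures \cite[\S3.9]{Sticht}.
Since $\Sigma$ is nonempty, an admissible extension has constant field $\FF_{q^d}$.

Skabelund defines $X_\rcf$ by means of the ray class field of $K$ with modulus $\sum_{P\in X(\FF_q)}P$ in which the points of degree $d$ over $\FF_q$ split.
By Proposition \ref{base} these points make up $\Sigma$, so this field is the composite of all abelian admissible extensions.
We have verified the hypothesis of Lemma \ref{count} in all three cases, so the cyclic extension $\widetilde K/K$ is one of them.

\begin{theorem}\label{rcf}
Every admissible extension of $K$, abelian or not, is contained in $\widetilde K$.
In particular $X_\rcf=\widetilde X$, and $X_\rcf$ is maximal over $\FF_{q^d}$.
\end{theorem}

The first step is to force total ramification by the Hasse-Weil bound, an idea taken from the proof of \cite[Theorem 5.2]{Sk}.

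\begin{lemma}\label{total}
Let $Y\to X$ be the cover given by an admissible extension.
Then $Y$ is maximal over $\FF_{q^d}$, and every point of $X(\FF_q)$ is totally ramified in $Y$.
\end{lemma}

\begin{proof}
Let $k$ be the degree of the cover.
For $P\in X(\FF_q)$, let $b_P$ be the number of geometric points of $Y$ above $P$, and let $b_P'$ be the number of these which are $\FF_{\ell^2}$-rational.
Then $\ell b_P+b_P'\geq\ell+1$, with equality exactly when $b_P=1$.
The tame Hurwitz formula gives $2g_Y-2+\sum_P b_P=k(2g_X-2+N)$.
So by \eqref{Sigma},
\begin{align*}
 \#Y(\FF_{\ell^2})=k\,\#\Sigma+\sum_Pb_P'
 &=\ell(2g_Y-2)+\sum_P(\ell b_P+b_P')\\
 &\geq\ell(2g_Y-2)+(\ell+1)^2 .
\end{align*}
The last expression is the Hasse-Weil bound for $Y$.
Hence equality holds, and every $b_P$ is $1$.
\end{proof}

We also use the following standard fact \cite[Corollary 1.2]{FGT}: if $P'$ and $Q'$ are rational points of a maximal curve over $\FF_{\ell^2}$, then $(\ell+1)(P'-Q')$ is a principal divisor.
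The proof below ends as that of Tafazolian \cite{Taf} does, by applying the counting argument of Lewittes \cite{Lew} to a function of small degree on $X$.
He constructs this function from lifted automorphisms of $X$, whereas we descend it from the cover.

\begin{proof}[Proof of Theorem \ref{rcf}]
Let $L/K$ be admissible.
After enlarging $L$, we may assume that it is Galois over $K$ and contains $\widetilde K$.
Its degree $k$ is then a multiple of $m$.
Let $Y$ be the corresponding curve, and choose distinct points $O,P,Q\in X(\FF_q)$.
By Lemma \ref{total}, there are unique points $O',P',Q'$ of $Y$ above them, these are rational, and $Y$ is maximal.
So there is a unique $w\in L$ with divisor $N(P'-Q')$ and $w(O')=1$.

The group $\Gal(L/K)$ fixes $O'$, $P'$ and $Q'$, and hence fixes $w$.
Thus $w$ is a function on $X$, with divisor $(N/k)(P-Q)$ and $w(O)=1$.
These conditions are preserved by $\Gal(\FF_{q^d}/\FF_q)$, so $w\in\FF_q(X)$.

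The function $w$ has degree $N/k$ and maps the $\ell$ points of $X(\FF_q)\setminus\{Q\}$ into $\FF_q$.
Therefore $\ell\leq qN/k$, which gives $k\leq q+q/\ell<q+1$.
On the other hand $q=q_0r\geq2r$, so $2m\geq q+2$.
Hence $k=m$ and $L=\widetilde K$.
\end{proof}

\end{document}
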